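\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Per}{\operatorname{Per}}

\title{Sets with small sum beyond Ruzsa's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ruzsa found the exact value of $\lambda(A+B)$, for each ratio $\lambda(A)/\lambda(B)$, below which a set of reals $B$ must lie in a short interval. De Roton and Riblet described pairs at and near this value. We find the corresponding exact value in every rank $d$: below it, $B$ lies in a progression of rank $d$ and size $O_d(\lambda(A+B)-\lambda(A))$, whatever the ratio. The proof transfers unbalanced sumsets in $\Z$ or $\Z/p\Z$ to a lattice with no loss. We also obtain the optimal covering constants for sets of integers in the whole range $|A+B|-|A|=o(|A|^{2/3}|B|^{1/3})$.
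\end{abstract}

\section{Introduction and results}

The inequality $\lambda(A+B)\geqslant\lambda(A)+\lambda(B)$ for nonempty compact sets of reals can be improved considerably when $A$ is much larger than $B$ and $B$ is far from being an interval.

Let $A,B\subseteq\R$ be compact with $\lambda(A)\geqslant\lambda(B)>0$. For an integer $d\geqslant1$, there is a unique pair $(K,\delta)$ with $K\in\N^*$, $0\leqslant\delta<1$ and
\begin{equation}\label{eq:K}
\frac{\lambda(A)}{\lambda(B)}=\binom{K+d-1}{d+1}+\delta\binom{K+d-1}{d}.
\qquad\text{We put}\quad
M_d=\binom{K+d-1}{d}+\delta\binom{K+d-1}{d-1}.
\end{equation}
Thus $M_1=K+\delta$, and $M_d\lambda(B)$ has order $\lambda(A)^{d/(d+1)}\lambda(B)^{1/(d+1)}$.

\begin{theorem}[Ruzsa \cite{Ru1}]\label{thm:ruzsa}
We have $\lambda(A+B)\geqslant\lambda(A)+\min\big(\operatorname{diam}B,\ M_1\lambda(B)\big)$.
\end{theorem}

De Roton \cite{dR} determined the pairs with $\lambda(A+B)-\lambda(A)=M_1\lambda(B)<\operatorname{diam}B$, and Riblet \cite{Ri} treated a small neighbourhood of this case. Grynkiewicz \cite{Gr} proved the analogue of Theorem~\ref{thm:ruzsa} in the integers. Here we describe $B$ when the sum is larger than Ruzsa's bound. That bound turns out to be the first of an infinite sequence of exact thresholds.

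A \emph{progression} of rank $r$ and size $N_1\cdots N_r$ is a set $\{x_0+n_1x_1+\dots+n_rx_r : 0\leqslant n_i<N_i\}$. Let $D_r(B)$ be the infimum of $\lambda(I)\cdot\operatorname{size}(P)$ over all coverings $B\subseteq I+P$, where $I$ is an interval and $P$ is a progression of rank $r-1$. So $\operatorname{diam}B=D_1(B)\geqslant D_2(B)\geqslant\cdots$.

\begin{theorem}\label{thm:real}
For every $d\geqslant1$ there are constants $c_d,C_d>0$ such that all compact sets $A,B\subseteq\R$ with $\lambda(A)\geqslant\lambda(B)>0$ satisfy
$$\lambda(A+B)\geqslant\lambda(A)+\min\big(c_dD_d(B),\ M_d\lambda(B)\big).$$
More precisely, if $s=\lambda(A+B)-\lambda(A)<M_d\lambda(B)$, then $D_r(B)\leqslant C_d\,s^r/\lambda(A)^{r-1}$ for some $r\leqslant d$.
\end{theorem}

\begin{remark}
The value $M_d$ is optimal for every $d$ and every ratio $\lambda(A)/\lambda(B)$. When $s=M_d\lambda(B)$, the quantity $D_d(B)$ can be arbitrarily large (Section~\ref{sec:remarks}).
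\end{remark}

Theorem~\ref{thm:real} comes from a statement about finite sets. A \emph{lift} of rank $m$ of a finite subset $B$ of an abelian group $G$ is a set $B'\subseteq\Z^m$ that contains $0$ and generates $\Z^m$, together with a homomorphism $\varphi:\Z^m\to G$ mapping $B'$ bijectively onto a translate of $B$. Its \emph{body} is $Q=\conv(B'\cup-B')$ and its \emph{volume} is $V=\vol Q$. A set with such a lift lies in a progression of rank $m$ and size $O_m(V)$, by \eqref{eq:box} below.

\begin{theorem}\label{thm:main}
For $d\geqslant1$ and $\kappa\geqslant1$ there is a constant $C=C(d,\kappa)$ with the following property. Let $G$ be a torsion-free abelian group or $\Z/p\Z$ with $p$ prime. Let $A,B\subseteq G$ be finite, with $2\leqslant|B|\leqslant|A|\leqslant|G|/2$ and
$$s:=|A+B|-|A|\leqslant\kappa\,|A|^{d/(d+1)}|B|^{1/(d+1)}.$$
Then $B$ has a lift $B'$, of rank $m\leqslant C$ and volume $V$, such that one of the following holds.
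\begin{enumerate}
\item[(a)] $m\leqslant d$ and $V\leqslant Cs^m/|A|^{m-1}$.
\item[(b)] $m\geqslant d+1$, $V\leqslant C|B|$, and some $A'\subseteq\Z^m$ satisfies $|A'|=|A|$ and $|A'+B'|\leqslant|A+B|$.
\end{enumerate}
\end{theorem}

There is no error term in (b), so sumset inequalities in the lattice carry over with their exact constants. For $a\geqslant b\geqslant d+2$, let $\Gamma_d(a,b)$ be the minimum of $|A'+B'|$ over sets $A',B'\subseteq\Z^{d+1}$ of cardinalities $a$ and $b$ with $B'$ not contained in an affine hyperplane. Gardner and Gronchi \cite{GG} determined this minimum.

\begin{cor}\label{cor:main}
Let $G$ be as above, let $2\leqslant|B|\leqslant|A|\leqslant|G|/2$, and put $s=|A+B|-|A|$.
\begin{enumerate}
\item[(i)] If $|B|\geqslant d+2$ and $|A+B|<\Gamma_d(|A|,|B|)$, then $B$ lies in a progression of rank $d$ and size $O_d(s)$.
\item[(ii)] If $\varepsilon>0$ and $|A+B|^{1/(d+1)}<|A|^{1/(d+1)}+(1-\varepsilon)|B|^{1/(d+1)}$, then $B$ is covered by $O_{d,\varepsilon}(1)$ translates of a progression of rank $d$ and size $O_d(s)$.
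\end{enumerate}
\end{cor}

In ranks one and two we also find the optimal constants in the size of the covering.

\begin{theorem}\label{thm:sharp}
For every $\varepsilon>0$ there is $\eta>0$ with the following property. Let $A,B\subseteq\Z$ be finite, with $2\leqslant|B|\leqslant|A|$ and $s:=|A+B|-|A|\leqslant\eta|A|^{2/3}|B|^{1/3}$. Then either $B$ lies in an arithmetic progression with at most $(1+\varepsilon)s+1$ terms, or $B$ has a lift $B'\subseteq\Z^2$ with
$$\operatorname{area}(\conv B')\leqslant(1+\varepsilon)\frac{s^2}{4|A|}.$$
\end{theorem}

When $|A|/|B|$ is bounded, Corollary~\ref{cor:main} follows from Freiman's theorem and the lattice inequalities of \cite{GG,HKT}. For $A=B$ its two parts are Freiman's theorem with its optimal rank and the Freiman--Bilu theorem \cite{Bi,GT}. The constants obtained in this way tend to infinity with $|A|/|B|$. For unbounded ratios, Pl\"unnecke's inequality and the theorems on iterated sumsets of Tao and Vu \cite{TV2} and of Nguyen and Vu \cite{NV} give the order of magnitude of the thresholds, but lose a factor depending on $d$. The constant in Theorem~\ref{thm:sharp} is that of Ruzsa's isoperimetric theorem \cite{Ru2}, which concerns a fixed set $B'$ in a lattice as $|A|\to\infty$. What is new here is the exact threshold at every ratio, and the uniformity in $B$.

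Riblet's theorem relies on a $3k-4$ theorem in the circle due to Candela and de Roton \cite{CdR}. We do not use that theorem, and we do not settle their conjecture on its optimal range.

\section{Proof of Theorem \ref{thm:main}}

The proof has two steps. In the first, which follows the method of \cite{NV,TV2}, we find a lift of $B$ with no relations up to a large multiple of the scale $|A|/s$. In the second we lift $A$. This cannot be done directly, because $A$ may be long and thin and wind around a longer relation, and cutting $A$ creates new sums. We therefore cut only where the part removed is so scattered that replacing it by a box pays for the cut.

\subsection{Hypotheses and tools}

Throughout, $G$ is torsion-free or of prime order. We write $jB=B+\dots+B$ ($j$ terms), and $\|\cdot\|$ for the norm whose unit ball is the body of the lift under consideration. We assume $0\in B$, and the lifts that we construct satisfy $\varphi(B')=B$. Put
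$$a=|A|,\qquad b=|B|,\qquad k=\kappa a/s.$$
The Cauchy--Davenport inequality gives $s\geqslant b-1\geqslant b/2$. The hypothesis of the theorem reads
\begin{equation}\label{eq:hyp}
a\leqslant k^{d+1}b,
\end{equation}
so $k\geqslant1$. Pl\"unnecke's inequality (see \cite{TV1}) gives
\begin{equation}\label{eq:plu}
|jB|\leqslant(1+s/a)^ja\leqslant e^{js/a}a\qquad(j\geqslant1).
\end{equation}

We use two standard facts from the geometry of numbers \cite{GL,TV1}. Let $Q\subseteq\R^m$ be a symmetric convex body whose lattice points span $\R^m$. By the inequalities of van der Corput and Blichfeldt,
\begin{equation}\label{eq:count}
2^{-m}\vol Q\leqslant|Q\cap\Z^m|\leqslant(m+1)!\,\vol Q.
\end{equation}
By Minkowski's second theorem and Mahler's basis theorem, $\Z^m$ has a basis $u_1,\dots,u_m$, with $u_1$ a shortest nonzero vector for the norm of $Q$, such that for some integers $N_i\geqslant1$
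\begin{equation}\label{eq:box}
Q\cap\Z^m\subseteq\Big\{\sum n_iu_i : |n_i|\leqslant N_i\Big\},\qquad N_1\cdots N_m=O_m(\vol Q).
\end{equation}

We also use Freiman's theorem \cite{GR}: if $X\subseteq G$ and $|X+X|\leqslant L|X|$, then $X$ lies in a progression of rank $O_L(1)$ and size $O_L(|X|)$. (The group $\Z/p\Z$ is itself a progression.) Suppose that $0\in X$ and $|X|\geqslant2$. Choose a coefficient vector for each element of $X$, subtract the one chosen for $0$, and pass to the lattice that these vectors generate. By \eqref{eq:count},
\begin{equation}\label{eq:freiman}
X\text{ has a lift of rank }O_L(1)\text{ and volume }O_L(|X|).
\end{equation}

\subsection{Lifting $B$}

We first remove short relations from a lift.

\begin{lemma}\label{lem:reduce}
Given $m_0,L_0\geqslant1$ and a function $R:[1,\infty)\to[1,\infty)$, there is $C_1$ with the following property. Let $t\geqslant1$ and $C_1M<|G|$. Suppose that $X\subseteq G$ has at least two elements and a lift of rank $m\leqslant m_0$ with $t^mV\leqslant L_0M$. Then, for some $L\in[1,C_1]$, the set $X$ has a lift whose rank $m\leqslant m_0$, volume $V$ and body $Q$ satisfy
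$$t^mV\leqslant LM\qquad\text{and}\qquad\ker\varphi\cap R(L)tQ=\{0\}.$$
\end{lemma}

\begin{proof}
Suppose that $t^mV\leqslant LM$ and that $R(L)tQ$ contains a nonzero element $jv$ of $\ker\varphi$, where $v$ is primitive and $j\geqslant1$. If $\varphi(v)\neq0$, then $G=\Z/p\Z$ and $j\geqslant p$. By \eqref{eq:count} this forces $p\leqslant(m+1)!R(L)^mLM$, which we exclude by taking $C_1$ large.

So $\varphi(v)=0$. Then $m\geqslant2$, and the projection to $\Z^m/\Z v\cong\Z^{m-1}$ gives a new lift, of volume $V'$ say. The Steiner symmetral of $Q$ along $v$ contains a double cone over the projection of $Q$ with apexes $\pm v/\|v\|$. Hence $V\geqslant2V'/(m\|v\|)$, and $t^{m-1}V'\leqslant m_0R(L)LM$. We repeat with $m_0R(L)L$ in place of $L$. The process stops after fewer than $m_0$ steps.
\end{proof}

The next lemma is a form of the long range inverse theorem of \cite{NV}. We include the proof because we need it in $\Z/p\Z$, and with the additional scale $l$.

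\begin{lemma}\label{lem:long}
For each integer $\gamma\geqslant2$ there is an integer $C_2\geqslant2$ with the following property. Let $h$ be a power of $2$ such that $C_2|hB|\leqslant h^\gamma b$ and $C_2|hB|<|G|$. Then there are a lift $B'$ of $B$ of rank $m<\gamma$ and an integer $1\leqslant l\leqslant h$ with
$$h^mV\leqslant C_2|hB|\qquad\text{and}\qquad l^mV\leqslant C_2|lB'|.$$
\end{lemma}

\begin{proof}
Here $C$ denotes constants that depend on $\gamma$ but not on $C_2$. Since $|hB|<h^\gamma b$, some power of two $l<h$ satisfies $|2lB|\leqslant2^\gamma|lB|$. For the largest such $l$,
\begin{equation}\label{eq:l}
|lB|\leqslant|2lB|\leqslant(2l/h)^\gamma|hB|.
\end{equation}
Apply \eqref{eq:freiman} to $lB$, and then Lemma~\ref{lem:reduce} with $t=1$, $R=3$ and $M=|lB|$. This gives a lift $Y$ of $lB$, of rank $m\leqslant C$ and volume at most $C|lB|$, whose body $Q_Y$ satisfies $\ker\varphi\cap3Q_Y=\{0\}$. Thus, for $y,y',y''\in Y$, the relation $\varphi(y+y')=\varphi(y'')$ implies $y+y'=y''$.

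Let $B'=Y\cap\varphi^{-1}(B)$. By induction, $jB'=Y\cap\varphi^{-1}(jB)$ for $j\leqslant l$. So $Y=lB'$, and $B'$ is a lift of $B$ with $l^mV\leqslant C|lB|=C|lB'|$.

By \eqref{eq:count} we have $b\leqslant CV$. Hence \eqref{eq:l} gives $l^mb\leqslant Cl^\gamma b/C_2$, and $m<\gamma$ if $C_2$ is large. Finally $h^mV\leqslant(h/l)^\gamma l^mV\leqslant C|hB|$, again by \eqref{eq:l}.
\end{proof}

\begin{lemma}\label{lem:scale}
Under the hypotheses of Theorem~\ref{thm:main}, $B$ has a lift of rank $m=O_{d,\kappa}(1)$ with $k^mV=O_{d,\kappa}(a)$.
\end{lemma}

\begin{proof}
If $k$ is bounded in terms of $d$ and $\kappa$, then $|2B|=O_{d,\kappa}(b)$ by \eqref{eq:hyp} and \eqref{eq:plu}, and \eqref{eq:freiman} suffices.

Otherwise take $\gamma=d+2$, and let $h$ be the largest power of $2$ not exceeding $k/(4\kappa C_2)$. By \eqref{eq:plu}, $|2C_2hB|\leqslant e^{1/2}a<|G|$. The Cauchy--Davenport inequality then gives
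$$C_2|hB|\leqslant2C_2(|hB|-1)<|2C_2hB|<2a\leqslant|G|.$$
Moreover $2a\leqslant2k^{d+1}b\leqslant h^{d+2}b$ because $k$ is large. Lemma~\ref{lem:long} gives a lift with $h^mV\leqslant2a$, and $k\leqslant8\kappa C_2h$.
\end{proof}

\subsection{Lifting $A$}

The following proposition is the main step. It says that, in the absence of short relations, the quotient offers no better isoperimetric sets than the lattice. The argument is a discrete relative of the nucleation and truncation lemmas of geometric measure theory (see \cite{Ma}).

\begin{proposition}\label{prop:local}
For $m\geqslant2$ and $L\geqslant1$ there is $R=R(m,L)$ with the following property. Let $k\geqslant1$, and let $B'$ be a lift of $B$ of rank $m$ with $V\leqslant Lb$ and $\ker\varphi\cap RkQ=\{0\}$. Then for every $A\subseteq G$ with $|A|\leqslant k^mb$ there is $A'\subseteq\Z^m$ with $|A'|=|A|$ and $|A'+B'|\leqslant|A+B|$.
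\end{proposition}

We need two lemmas.

\begin{lemma}\label{lem:boxes}
Let $B'\ni0$ be a set of $b$ elements that generates $\Z^m$, with $V\leqslant Lb$. There are constants $c_3=c_3(m)\in(0,1)$ and $C_3=C_3(m,L)$ such that:
\begin{enumerate}
\item[(i)] $|jB'|\geqslant c_3j^mb$ for all $j\geqslant1$;
\item[(ii)] for every $\sigma\geqslant1$ and every integer $1\leqslant n\leqslant\sigma^mb$, there is $Z\subseteq\Z^m$ with $|Z|=n$ and $|Z+B'|\leqslant n+C_3\sigma^{m-1}b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $v_1,\dots,v_m\in B'$ with $\Delta=|\det(v_1,\dots,v_m)|$ maximal, and let $t_1,\dots,t_m$ be the coordinates in this basis. By Cramer's rule, $|t_i|\leqslant1$ on $B'$. So $B'$ meets at least $b/3^m$ classes modulo the lattice spanned by the $v_i$, and $b/3^m\leqslant\Delta\leqslant m!Lb$.

In each of these classes, $B'+(j-1)\{0,v_1,\dots,v_m\}$ has at least $\binom{j-1+m}{m}\geqslant j^m/m!$ points. This proves (i).

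The box $\Pi_j=\{x\in\Z^m:0\leqslant t_i<j\}$ has $j^m\Delta$ points. Choose $j\geqslant0$ and a set $Z$ of $n$ points with $\Pi_j\subseteq Z\subseteq\Pi_{j+1}$. Then $j\leqslant3\sigma$, and
$$|Z+B'|-n\leqslant\big((j+3)^m-j^m\big)\Delta\leqslant3m(6\sigma)^{m-1}m!Lb.\qedhere$$
\end{proof}

The second lemma is the averaging argument of Coulhon and Saloff-Coste \cite{CS}.

\begin{lemma}\label{lem:scatter}
Let $Y\subseteq G$ be finite, and suppose that $|Y\cap(y+jB)|\leqslant|jB|/2$ for all $y\in Y$. Then $|Y+B|-|Y|\geqslant|Y+B|/(3j)$.
\end{lemma}

\begin{proof}
We have $\sum_{x\in jB}|(Y+x)\cap Y|\leqslant|Y||jB|/2$, so some $x\in jB$ satisfies $|(Y+x)\setminus Y|\geqslant|Y|/2$. As $x$ is a sum of $j$ elements of $B$, and $0\in B$, we also have $|(Y+x)\setminus Y|\leqslant j(|Y+B|-|Y|)$. Hence $|Y+B|\leqslant(2j+1)(|Y+B|-|Y|)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
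Put $S=A+B$, so that $A\subseteq S$. If $|S|\geqslant|A|+C_3k^{m-1}b$, Lemma~\ref{lem:boxes}(ii) provides $A'$. So we assume that $|S|\leqslant(1+C_3)k^mb$. Set
$$\theta=\frac1{12(C_3+1)},\qquad\varepsilon=\frac{c_3\theta^m}{2},\qquad U_r=\varphi(rQ\cap\Z^m).$$
We call $z+U_r$ a \emph{ball} of radius $r$. Note that $\pm B\subseteq U_1$ and $U_r+U_{r'}\subseteq U_{r+r'}$.

\medskip\noindent\textbf{Step 1: covering the concentrated part.}
We build a finite family of balls with positive integer radii, starting from the empty family. For the current family, let $\Omega_t$ be the union of the balls after each radius is increased by $t$. Then $\Omega_t\pm B\subseteq\Omega_{t+1}$.

If $A\subseteq\Omega_1$, we stop. Otherwise take $x\in A\setminus\Omega_1$. Then $x+B\subseteq S\setminus\Omega_0$, so that $w:=|S\setminus\Omega_0|\geqslant b$. Put $\sigma=(w/b)^{1/m}\geqslant1$ and $r=\lceil\sigma\rceil$. We also stop if
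\begin{equation}\label{eq:stop}
\big|(S\setminus\Omega_0)\cap\big(\Omega_{2r}\cup(z+U_r)\big)\big|<\varepsilon w\qquad\text{for every }z\in G.
\end{equation}
If \eqref{eq:stop} fails for some $z$, we increase all radii by $2r$, add the ball $z+U_r$, and continue.

Each round multiplies $w$ by at most $1-\varepsilon$, so the process ends. In round $i=0,1,\dots$ we have $r\leqslant2(1+C_3)k(1-\varepsilon)^{i/m}$, and the sum of the radii grows by $(2i+1)r$. These increments form a convergent series. Hence the sum of the radii is at most $C_4k$, where $C_4=C_4(m,L)$. We choose $C_4$ so that this remains true after a last increase of all radii, by $1$ at a stop of the first kind and by $2r$ at a stop of the second kind.

\medskip\noindent\textbf{Step 2: replacing the scattered part.}
We claim that there are sets $A_0\subseteq A$ and $Z\subseteq\Z^m$ such that $A_0$ is covered by balls whose radii are positive integers with sum at most $C_4k$, and
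\begin{equation}\label{eq:replace}
|A_0|+|Z|=|A|,\qquad|A_0+B|+|Z+B'|\leqslant|S|.
\end{equation}
If $A\subseteq\Omega_1$, take $A_0=A$ and $Z=\varnothing$.

Otherwise \eqref{eq:stop} holds. The $r$ shells $\Omega_{t+1}\setminus\Omega_{t-1}$, for $t=1,3,\dots,2r-1$, are disjoint. So one of them contains at most $w/\sigma$ points of $S$. For this $t$, put $A_0=A\cap\Omega_t$ and $Y=A\setminus\Omega_t$. Then $A_0+B\subseteq\Omega_{t+1}$, while $Y+B$ avoids $\Omega_{t-1}$ and contains $S\setminus\Omega_{2r}$. Therefore
\begin{equation}\label{eq:cut}
|A_0+B|+|Y+B|\leqslant|S|+w/\sigma,\qquad|Y+B|\geqslant w/2.
\end{equation}

Taking $z=x$ in \eqref{eq:stop} gives $b<\varepsilon w$, and hence $\theta\sigma>1$. Let $j=\lceil\theta\sigma\rceil$, so that $j\leqslant2\theta\sigma\leqslant\sigma\leqslant(1+C_3)k$. For large $R$ the map $\varphi$ is injective on $jB'$, and Lemma~\ref{lem:boxes}(i) gives $|jB|\geqslant c_3\theta^mw=2\varepsilon w$. On the other hand $Y\subseteq S\setminus\Omega_0$ and $jB\subseteq U_r$. So \eqref{eq:stop} gives $|Y\cap(y+jB)|<\varepsilon w$ for all $y$. By Lemma~\ref{lem:scatter},
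$$|Y+B|-|Y|\geqslant\frac{w}{6j}\geqslant\frac{w}{12\theta\sigma}=(C_3+1)\frac w\sigma.$$
Since $|Y|\leqslant w=\sigma^mb$, Lemma~\ref{lem:boxes}(ii) gives a set $Z$ with $|Z|=|Y|$ and
$$|Z+B'|\leqslant|Y|+C_3w/\sigma\leqslant|Y+B|-w/\sigma.$$
Together with \eqref{eq:cut}, this proves \eqref{eq:replace}.

\medskip\noindent\textbf{Step 3: lifting $A_0$.}
Join $x,x'\in A_0$ when $x+B$ meets $x'+B$, in which case $x-x'\in U_2$. Let $A_1,\dots,A_n$ be the connected components of this graph. The sets $A_i+B$ partition $A_0+B$.

Follow a path in a component. Whenever it enters a ball of the covering, jump to the last point of the path in that ball. Each ball is then used at most once, and a ball of radius $\rho$ accounts for a displacement in $U_{2\rho+2}\subseteq U_{4\rho}$. So $A_i\subseteq x_i+U_{4C_4k}$ for any $x_i\in A_i$.

Choose $A_i'\subseteq4C_4kQ\cap\Z^m$ that $\varphi$ maps bijectively onto $A_i-x_i$. If $R\geqslant8C_4+2$, then $\varphi$ is injective on $A_i'+B'$, and $|A_i'+B'|=|A_i+B|$. Let $A'$ be a union of disjoint translates of $A_1',\dots,A_n'$ and $Z$. The proposition follows from \eqref{eq:replace}.
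\end{proof}

\subsection{Conclusion}

In this subsection $C$ denotes constants depending on $d$ and $\kappa$. Start with the lift of Lemma~\ref{lem:scale}, of rank at most $m_0$. Let $C_1$ be given by Lemma~\ref{lem:reduce} for the function $R(L)=\max\big(4,R(2,L),\dots,R(m_0,L)\big)$.

Suppose first that $C_1a<|G|$. Lemma~\ref{lem:reduce}, with $t=k$ and $M=a$, gives a lift with $k^mV\leqslant La$ and $\ker\varphi\cap R(L)kQ=\{0\}$, where $L\leqslant C_1$. If $m\leqslant d$, we have (a). If $m\geqslant d+1$, then \eqref{eq:hyp} gives $a\leqslant k^mb$ and $V\leqslant Lb$, and Proposition~\ref{prop:local} gives (b). For later use we note that
\begin{equation}\label{eq:faithful}
\ker\varphi\cap4Q=\{0\}\quad\text{whenever $G$ is torsion-free.}
\end{equation}

Suppose now that $G=\Z/p\Z$ with $p\leqslant C_1a$. We show that $B$ lies in an arithmetic progression of length at most $Cp/k$. Since $p/k\leqslant C_1s$, this gives (a) with $m=1$. The claim is trivial for bounded $k$. In general, Lemma~\ref{lem:scale} and \eqref{eq:box} give $B\subseteq\{\sum n_ix_i:|n_i|\leqslant N_i\}$ with $\prod N_i\leqslant Cp/k^m$. So there is $\tau\leqslant C/k$ with $\prod(2N_i/\tau)<p$, and we may assume $\tau\leqslant1$. By the pigeonhole principle, there is $u\neq0$ such that each $ux_i$ has a representative of absolute value at most $\tau p/N_i$. Multiplication by $u$ then maps $B$ into $[-m\tau p,m\tau p]$. This completes the proof of Theorem~\ref{thm:main}.\qed

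\section{Proof of Corollary \ref{cor:main} and Theorem \ref{thm:real}}

In case (b) of Theorem~\ref{thm:main}, we can choose a homomorphism $\psi:\Z^m\to\Z^{d+1}$ that is injective on $A'+B'$ and keeps every linearly independent $(d+1)$-tuple in $B'-B'$ independent. Indeed, the matrix of $\psi$ only has to avoid the zeros of finitely many nonzero polynomials. Then $\psi(B')$ lies in no affine hyperplane, and $|\psi(A')+\psi(B')|\leqslant|A+B|$.

\subsection{Finite sets}

For (i), apply Lemma~\ref{lem:boxes}(ii) to $\{0,e_1,2e_1,\dots,(b-d-1)e_1,e_2,\dots,e_{d+1}\}$. This gives $\Gamma_d(a,b)\leqslant a+\kappa a^{d/(d+1)}b^{1/(d+1)}$ with $\kappa=\kappa(d)$, so Theorem~\ref{thm:main} applies. Case (b) contradicts the definition of $\Gamma_d$. In case (a) we have $V=O_d(s)$, because $s\leqslant\kappa a$, and \eqref{eq:box} gives the progression.

For (ii), Theorem~\ref{thm:main} applies with $\kappa=2^{d+1}$, and case (a) is as before. In case (b) we use the following theorem of van Hintum, Keevash and Tiba \cite{HKT}. There is $n=n(d,\varepsilon)$ such that
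$$|X+Y|^{1/(d+1)}\geqslant|X|^{1/(d+1)}+(1-\varepsilon)|Y|^{1/(d+1)}$$
for all finite nonempty $X,Y\subseteq\Z^{d+1}$ with $Y$ not covered by $n$ parallel hyperplanes. So $\psi(B')$ is covered by $n$ parallel hyperplanes. Let $E$ be the span of the differences of points of $B'$ that are sent into a common hyperplane. By the choice of $\psi$, we have $\dim E\leqslant d$. The set $B'$ is covered by $n$ translates of $2Q\cap E\cap\Z^m$. By \eqref{eq:count} and \eqref{eq:box}, this last set lies in a progression of rank $d$ and size $O_d(|2Q\cap\Z^m|)=O_d(b)=O_d(s)$.\qed

\subsection{Sets of reals}

We use the theorem of Gardner and Gronchi \cite{GG} in the following form. Let $X,Y\subseteq\Z^{d+1}$ be finite, with $Y$ in no affine hyperplane, and put $q=|Y|-d-1$. For $W\geqslant0$, let $\mathcal N(W)$ be the number of $(x_0,\dots,x_d)\in\N^{d+1}$ with $x_0/q+x_1+\dots+x_d\leqslant W$. (Here $0\in\N$.) Then
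\begin{equation}\label{eq:GG}
|X|\geqslant\mathcal N(W)\quad\Longrightarrow\quad|X+Y|\geqslant\mathcal N(W+1).
\end{equation}
As $q\to\infty$, the ratio $\mathcal N(W)/q$ tends to
$$F(W)=\sum_{x\in\N^d}\max(0,\ W-x_1-\dots-x_d).$$
This function is continuous and strictly increasing. With $W=K-1+\delta\geqslant1$, the definitions \eqref{eq:K} become $\lambda(A)=F(W)\lambda(B)$ and $M_d=F(W+1)-F(W)$. For $W\geqslant1$, the value $F(W)$ has order $W^{d+1}$ and $M_d$ has order $W^d$. So $M_d\leqslant\kappa F(W)^{d/(d+1)}$ for some $\kappa=\kappa(d)$.

Suppose that $s<M_d\lambda(B)$, that is,
\begin{equation}\label{eq:strict}
\lambda(A+B)<F(W+1)\lambda(B).
\end{equation}
Add a short closed interval to $A$, and then a much shorter one to $B$. This changes the three measures by arbitrarily small amounts, preserves \eqref{eq:strict}, and does not decrease $D_r(B)$. So we may assume that $A$ and $B$ are finite unions of intervals of positive length, with $\lambda(A)>\lambda(B)$.

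For a large integer $N$, put $A_N=\{n\in\Z:n/N\in A\}$ and define $B_N$ in the same way. Then $|A_N|\sim N\lambda(A)$, $|B_N|\sim N\lambda(B)$ and $|A_N+B_N|\leqslant N\lambda(A+B)+O(1)$. So Theorem~\ref{thm:main} applies to $A_N$ and $B_N$.

Fix $W'<W$ for which \eqref{eq:strict} still holds, and let $q=|B_N|-d-1$. For large $N$ we have $|A_N|\geqslant\mathcal N(W')$ and $|A_N+B_N|<\mathcal N(W'+1)$. So \eqref{eq:GG} excludes case (b). Hence $B_N$ has a lift of rank $r\leqslant d$ that satisfies \eqref{eq:faithful} and
$$V=O_d\big(Ns^r/\lambda(A)^{r-1}\big).$$

The set $B_N$ contains $\ell+1$ consecutive integers, where $\ell\geqslant cN$ and $c>0$ depends only on $B$. By \eqref{eq:faithful}, their lifts form an arithmetic progression. Its difference $v$ satisfies $\|v\|\leqslant2/\ell$ and $\varphi(v)=1$, so $v$ is primitive. If a lattice vector $v'$ not parallel to $v$ had $\|v'\|\leqslant\|v\|$, then $Q$ would contain all the points $iv+jv'$ with $0\leqslant i,j\leqslant\ell/4$. For large $N$ this contradicts \eqref{eq:count}.

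Thus $u_1=\pm v$ in \eqref{eq:box}, and $B_N\subseteq[-N_1,N_1]+P$, where $P$ is a progression of rank $r-1$ and $N_1\operatorname{size}(P)=O_d(V)$. Every point of $B$ is within $1/N$ of a point of $B_N/N$. Therefore
$$D_r(B)\leqslant4N_1\operatorname{size}(P)/N=O_d\big(s^r/\lambda(A)^{r-1}\big).$$
Since $s\leqslant\kappa\lambda(A)$, we also get $D_d(B)=O_d(s)$. This proves Theorem~\ref{thm:real}.\qed

\section{Proof of Theorem \ref{thm:sharp}}

We lift $B$, smooth $A$, and compare the result with a continuous isoperimetric problem on a line or a cylinder. In this section $C$ denotes absolute constants, and $\eta$ is small.

We may assume that $0\in B$ and that $B$ generates $\Z$. Indeed, if $B$ generates $g\Z$, we translate the residue classes of $A$ into $g\Z$, far from one another, and divide by $g$.

Put $n=a/s$. The hypothesis reads $a\leqslant\eta^3n^3b$, so $n\geqslant1/\eta$. Let $h$ be the largest power of $2$ not exceeding $\eta^{1/2}n$. Then
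\begin{equation}\label{eq:h}
1/h\leqslant2\eta^{1/2},\qquad hs\leqslant\eta^{1/2}a.
\end{equation}
By \eqref{eq:plu}, $|hB|\leqslant ea\leqslant8e\eta^{3/2}h^3b$. Lemma~\ref{lem:long} with $\gamma=3$ gives a lift $B'$ of rank $m\leqslant2$ and an integer $l\leqslant h$ with $l^mV\leqslant C|lB'|$. Let $v_i$ and $t_i$ be as in the proof of Lemma~\ref{lem:boxes}, so that $\max|t_i|\leqslant\|x\|\leqslant\sum|t_i|$ for $x=\sum t_iv_i$.

\subsection{$A$ is almost invariant at scale $h$}

\begin{lemma}\label{lem:inv}
If $z\in\Z^m$ and $\|z\|\leqslant8h$, then $|(A+\varphi(z))\setminus A|\leqslant Chs$.
\end{lemma}

\begin{proof}
Let $\rho(z)$ be the least number of elements of $\pm B'$ with sum $z$. Then $|(A+\varphi(z))\setminus A|\leqslant\rho(z)s$, so it suffices to show that $\rho(z)\leqslant Ch$.

Suppose first that $\|z\|\leqslant3l$, and write $z=y_1+\dots+y_N$ with $y_i\in\pm B'$. Steinitz's lemma \cite{GS} says that vectors of norm at most $1$ in $\R^m$ with sum $0$ can be ordered so that all partial sums have norm at most $m$. Applied to the vectors $(y_i-z/N)/2$, it gives a path from $0$ to $z$ inside $7lQ$ with steps in $\pm B'$.

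Take a maximal set of points $x$ on this path for which the sets $x+lB'$ are disjoint. These sets lie in $8lQ$, so by \eqref{eq:count} there are at most $C$ of them. Every point of the path lies in one of the sets $x+lB'-lB'$. Hence $\rho$ takes at most $C(4l+1)$ values on the path. Since $\rho$ changes by at most $1$ at each step, $\rho(z)\leqslant Cl$.

Every point of $\R^m$ is within distance $1$ of $\Z^m$. So a vector $z\in\Z^m$ of norm at most $8h$ is a sum of at most $9h/l$ lattice vectors of norm at most $3l$, and $\rho(z)\leqslant Ch$.
\end{proof}

\subsection{Smoothing}

Let $\mathcal M=\R^m/\ker\varphi$, which is a line or a cylinder. Consider the real boxes $\Pi=\{0\leqslant t_i<h\}$ and $\Pi^*=\{-h\leqslant t_i<3h\}$. In any translate of either box, the number of lattice points equals the volume.

For a finite set $X\subseteq\Z$, let $g_X(x)$ be the proportion of lattice points $z\in x+\Pi$ with $\varphi(z)\in X$. Let $\nu$ be the probability density on $\Pi$ obtained by rescaling a fixed smooth density with compact support in $(0,1)^m$. Put
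$$f_X(x)=\int g_X(x+u)\,\nu(u)\,du,\qquad f=f_A.$$
Each $f_X$ is a smooth function from $\mathcal M$ to $[0,1]$, with compact support and integral $|X|$. Moreover
\begin{equation}\label{eq:dom}
f(x-y)\leqslant f_{A+B}(x)\qquad\text{for all }y\in B'.
\end{equation}

Let $\alpha(x)$ be the proportion of lattice points $z\in x+\Pi^*$ with $\varphi(z)\in A$, and put $\omega=\alpha(1-\alpha)$. Then $\omega(x)$ is the proportion of pairs $(z,z')$ of lattice points in $x+\Pi^*$ with $\varphi(z)\in A$ and $\varphi(z')\notin A$. So $\int_{\mathcal M}\omega$ is a weighted average of the numbers $|(A+\varphi(u))\setminus A|$ over lattice points $u\in\Pi^*-\Pi^*$. By Lemma~\ref{lem:inv},
$$\int_{\mathcal M}\omega\leqslant Chs.$$

Since $Q+\Pi+\Pi\subseteq\Pi^*$, one of the functions $g_A$ and $1-g_A$ is at most $C\omega(x)$ on all of $x+Q+\Pi$. It follows that $f(1-f)\leqslant C\omega$. By differentiating $\nu$, it also follows that the second derivatives of $f$ in the coordinates $t_i$ have absolute value at most $C\omega(x)/h^2$ on $x+Q$.

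Let $H(\xi)=\max_{y\in B'}\xi\cdot y\geqslant0$. By \eqref{eq:dom} and Taylor's formula, $H(-\nabla f)\leqslant f_{A+B}-f+C\omega/h^2$. Integrating, and using \eqref{eq:h}, we obtain
\begin{equation}\label{eq:smooth}
\int_{\mathcal M}H(-\nabla f)\leqslant(1+C\eta^{1/2})s,\qquad\int_{\mathcal M}f(1-f)\leqslant C\eta^{1/2}a.
\end{equation}

\subsection{Conclusion}

For a bounded open set $E\subseteq\mathcal M$ with smooth boundary, let $\Per(E)$ be the integral over $\partial E$ of $H$ evaluated at the outer unit normal. By the coarea formula, the first integral in \eqref{eq:smooth} equals $\int_0^1\Per(\{f>t\})\,dt$. By the second inequality in \eqref{eq:smooth}, the set $\{f>t\}$ has measure at least $a-C\eta^{1/2}a/(1-t)$. So there is a regular value $t\in(0,1-\eta^{1/4})$ for which $E=\{f>t\}$ satisfies
$$\Per(E)\leqslant(1+C\eta^{1/4})s,\qquad\vol E\geqslant(1-C\eta^{1/4})a.$$

If $m=1$, then $\Per(E)\geqslant H(1)+H(-1)=\operatorname{diam}B$.

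If $m=2$, then $\ker\varphi=\Z v$, and $\varphi$ is the scalar product with a vector $v^\perp$ obtained by turning $v$ through a right angle. The oriented boundary of $E$ consists of simple closed curves. Their homology classes lie in $\{0,v,-v\}$ and have sum $0$.

If one class is nonzero, then both $v$ and $-v$ occur. As $H$ is sublinear, $\Per(E)\geqslant H(v^\perp)+H(-v^\perp)=\operatorname{diam}B$.

Otherwise every curve bounds a disc. The complement of the outermost discs is connected and unbounded, and it avoids $\partial E$. So $E$ lies in these disjoint discs, and it lifts to the plane with the same area and perimeter. Wulff's inequality (see \cite{Ma}) gives
$$\Per(E)\geqslant2\sqrt{\vol E\cdot\operatorname{area}(\conv B')}.$$
In every case the theorem follows when $\eta$ is small enough.\qed

\section{Remarks}\label{sec:remarks}

The threshold in Theorem~\ref{thm:real} is attained for every $d$ and every ratio. For $W\geqslant1$ and large $T$, take
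$$B=[0,1]\cup\{T,T^2,\dots,T^d\},\qquad A_W=\bigcup_{\substack{x\in\N^d\\ x_1+\dots+x_d\leqslant W}}\Big(\sum_{i=1}^dx_iT^i+\big[0,\ W-x_1-\dots-x_d\big]\Big).$$
Then $\lambda(A_W)=F(W)$ and $A_W+B=A_{W+1}$, so that $s=M_d\lambda(B)$. For each fixed $j$ and large $T$ we have $F(j)=\lambda(jB)\leqslant j^dD_d(B)$. Since $F(j)$ has order $j^{d+1}$, it follows that $D_d(B)\to\infty$ as $T\to\infty$. In the same way, the image under $e_i\mapsto T^i$ of a pair attaining $\Gamma_d(a,b)$ shows that Corollary~\ref{cor:main}(i) fails for $|A+B|=\Gamma_d(|A|,|B|)$.

Both constants in Theorem~\ref{thm:sharp} are optimal. For the first, let $B$ be an interval of integers and $A$ a much longer one. For the second, take $B=\{0,1,T\}$ and $A=jB$, with $T$ much larger than $j$. Then $s^2/(4|A|)\to1/2$ as $j\to\infty$, and every lattice polygon has area at least $1/2$. The sets $B=\{0,1,T,T^2\}$ and $A=jB$ show that the conclusion can fail when $s$ has order $|A|^{2/3}|B|^{1/3}$.

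We have not determined the best value of $c_d$ in Theorem~\ref{thm:real}. Ruzsa's theorem gives $c_1=1$, whereas our constants come from Freiman's theorem.

\end{document}
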